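\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\sign}{\mathrm{sgn}}
\newcommand{\bzero}{\mathbf{0}}

\begin{document}

\title{One Center Suffices for the Hardness of Private Coresets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghazi, Guzm\'an, Kamath, Knop, Kumar, and Manurangsi showed that, if one-way functions exist, then differentially private (DP) coresets for $3$-means cannot be computed in polynomial time. Their result holds for constant error in the $\ell_\infty$-metric and for error $\Theta(1/d^2)$ in the $d$-dimensional Euclidean metric.

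We give a simpler proof. In the $\ell_\infty$-metric, a single inequality about the distance to one center shows that the signs of a coreset of Boolean data preserve all two-way marginals, and such data is known to be hard to generate privately. This gives hardness for every $k \geq 1$, and for $k$-median as well. A similar argument gives the Euclidean result for every $k \geq 2$.
\end{abstract}

\section{Introduction}

A \emph{coreset} of a dataset is a second dataset on which every choice of $k$ centers has nearly the same clustering cost, up to a factor $1 \pm \alpha$ and an additive term $\beta$. If a coreset is released under differential privacy (DP)~\cite{DMNS06,DKMMN06}, then any number of candidate clusterings can be evaluated on it with no further loss of privacy. Feldman et al.~\cite{FFKN09} showed that accurate private coresets exist. However, their constructions, like later ones (e.g.,~\cite{GKM20}), take time exponential in the dimension $d$.

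Ghazi et al.~\cite{GGKKKM26} recently proved that no polynomial-time construction is possible if one-way functions exist. They encode a 3-literal disjunction by three centers, and most of their proof is spent on coreset points that are far from Boolean, for which this encoding breaks down. This suggests the following question.
\begin{quote}\centering\slshape
Can a Boolean query be encoded by centers in a way that\\
is sound for every point a coreset might contain?
\end{quote}

\subsection{Our Contributions}

We give such encodings, and obtain short proofs of both main theorems of~\cite{GGKKKM26} in stronger form. Assuming one-way functions, we show the following.
\begin{itemize}
\item \textbf{\boldmath The $\ell_\infty$-metric:} For some constants $\alpha, \beta > 0$, no polynomial-time DP algorithm computes $k$-means coresets, for any $k \geq 1$ (Theorem~\ref{thm:linf}). The same proof applies to $k$-median.
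\item \textbf{The Euclidean metric:} The same holds for any $k \geq 2$ and $\alpha = \beta = d^{-\tau}$, where $\tau > 0$ is any constant (Theorem~\ref{thm:l2}).
\end{itemize}
The theorems of~\cite{GGKKKM26} are the cases $k = 3$ and $\tau = 2$. That paper leaves open the case $k = 2$, which we settle in both metrics, and the $k$-median objective, which we settle in the $\ell_\infty$-metric.

\subsection{Technical Overview}

As in~\cite{GGKKKM26}, we give Boolean data to the coreset algorithm and round its output to signs. What changes is the analysis. We leave the data at the corners of the cube $[-1,1]^d$, and test the conjunction ``$x_i = a$ and $x_j = b$'' with the single center $c = a e_i + b e_j$. A corner is at $\ell_\infty$-distance $1$ from $c$ if it satisfies the conjunction, and at distance $2$ otherwise. Any point of the cube is within distance $1$ of $c$ if its signs satisfy the conjunction, and is always within distance $2$. Thus rounding can only increase the cost, and a coreset whose cost is not too low cannot satisfy the conjunction too often after rounding. The four conjunctions on a pair of coordinates have frequencies that sum to one, so none is satisfied too rarely either.

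In the Euclidean metric, we replace the single cost by a linear combination of three $2$-means costs that has the same kind of monotonicity under rounding.

Neither argument needs to show that coreset points are close to Boolean. Moreover, both encodings are exact on all Boolean points, whether or not they satisfy the query. We can therefore start from the standard hardness of two-way marginals, and do not need the promise sanitizers or the perfect completeness used in~\cite{GGKKKM26}.

\subsection{Related Work}

Dwork et al.~\cite{DNRRV09} used digital signatures to prove that private synthetic data can be hard to generate. Ullman and Vadhan~\cite{UV20} combined this idea with the PCP theorem to obtain hardness for two-way marginals. Their work is the source of hardness both in~\cite{GGKKKM26} and here. The plan of reducing from it by rounding to signs is due to~\cite{GGKKKM26}, as is the use of the origin as a reference center. That one $\ell_\infty$-distance can test a conjunction is familiar from nearest neighbor search, where it appears in Indyk's reduction from subset queries~\cite{Ind01}. Our contribution is the pair of pointwise inequalities in Claims~\ref{claim:linf} and~\ref{claim:l2}, and their use in this reduction.

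\section{Preliminaries}

We write $e_i$ for the $i$th standard basis vector and $(t)_+$ for $\max(t, 0)$. The function $\sign$, with $\sign(0) = 1$, is applied to vectors coordinate by coordinate and to datasets point by point. For a dataset $D = (x_1, \dots, x_n)$ and a real-valued function $f$, let $f(D) = \frac{1}{n} \sum_{t} f(x_t)$.

\subsection{Differential Privacy}

\begin{definition}[\cite{DMNS06,DKMMN06}]
An algorithm $\alg$ is \emph{$(\eps, \delta)$-DP} if $\Pr[\alg(D) \in S] \leq e^{\eps} \Pr[\alg(D') \in S] + \delta$ for every set $S$ of outputs and all datasets $D, D'$ of equal size that differ in one point.
\end{definition}

This property is preserved if we apply a fixed map to each input point, or post-process the output. Polynomial time means time polynomial in the number of points and the dimension.

\subsection{Synthetic Data Generation}

For distinct $i, j \in [m]$ and $a, b \in \{\pm 1\}$, the \emph{two-way marginal} $q_{i,j,a,b} : \{\pm 1\}^m \to \{0, 1\}$ is the indicator of ``$x_i = a$ and $x_j = b$''. For datasets $D, \tD$ over $\{\pm 1\}^m$, we call $\tD$ \emph{$\gamma$-accurate} for $D$ if $|q(\tD) - q(D)| \leq \gamma$ for every two-way marginal $q$. The only external result we use is the main theorem of Ullman and Vadhan. For the reader who wants to check its parameters, Appendix~\ref{app:uv} recalls the proof.

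\begin{theorem}[\cite{UV20}] \label{thm:uv}
If one-way functions exist, then there is a constant $\gamma > 0$ with the following property. Fix any $\eps > 0$ and any integer $r \geq 1$, and let $n = m^r$. No polynomial-time $(\eps, 1/n^{\omega(1)})$-DP algorithm outputs, for all sufficiently large $m$ and all $D \in (\{\pm 1\}^m)^n$, a $\gamma$-accurate dataset for $D$ with probability at least $2/3$.
\end{theorem}

To establish accuracy, it is enough to bound the errors on one side.

\begin{observation} \label{obs:onesided}
Let $\eta \geq 0$. If the errors $q(\tD) - q(D)$ of the two-way marginals are all at most $\eta$, or are all at least $-\eta$, then $\tD$ is $3\eta$-accurate for $D$.
\end{observation}

\begin{proof}
For fixed $i, j$, the four marginals $q_{i,j,a,b}$ sum to $1$. So each of their errors is minus the sum of the other three.
\end{proof}

\subsection{Coreset Estimation}

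We use the definitions of~\cite{GGKKKM26}. Let $\bB_{p,d}$ be the unit ball of the $\ell_p$-norm in $\R^d$. For a tuple $\cC$ of centers, let $\cost_{\cC}(y) = \min_{c \in \cC} \|y - c\|_p^2$, where $p$ will be clear from context.

\begin{definition}
For datasets $D, \tD$ over $\bB_{p,d}$, we call $\tD$ a \emph{$(k, p, \alpha, \beta)$-coreset} of $D$ if
\[
(1 - \alpha)\, \cost_{\cC}(D) - \beta \;\leq\; \cost_{\cC}(\tD) \;\leq\; (1 + \alpha)\, \cost_{\cC}(D) + \beta
\qquad \text{for all } \cC \in \bB_{p,d}^k .
\]
An algorithm is a \emph{$(k, p, \alpha, \beta)$-coreset estimator} if, for some constant $\nu$, it outputs such a coreset with probability at least $2/3$ whenever its input has $n \geq \Theta(d^{\nu})$ points.
\end{definition}

Costs lie in $[0, 4]$, and centers may be repeated. Hence a coreset satisfies
\begin{equation} \label{eq:additive}
|\cost_{\cC}(\tD) - \cost_{\cC}(D)| \leq 4\alpha + \beta
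\qquad \text{for every tuple $\cC$ of at most $k$ centers in $\bB_{p,d}$.}
\end{equation}
In both proofs below we take $n$ to be an integer power of $d$ with exponent larger than $\nu$, so that the estimator's guarantee applies for all large $d$.

\section{\boldmath Hardness in the \texorpdfstring{$\ell_\infty$}{L-infinity}-metric}

\begin{theorem} \label{thm:linf}
If one-way functions exist, then there are constants $\alpha, \beta > 0$ such that, for all constants $\eps > 0$ and $k \geq 1$, no polynomial-time $(k, \infty, \alpha, \beta)$-coreset estimator is $(\eps, 1/n^{\omega(1)})$-DP.
\end{theorem}

The proof rests on one inequality.

\begin{claim} \label{claim:linf}
Let $d \geq 3$, $q = q_{i,j,a,b}$, and $c = a e_i + b e_j$. For all $y \in [-1,1]^d$,
\[
\|y - c\|_\infty^2 \;\leq\; 4 - 3\, q(\sign(y)),
\]
with equality if $y \in \{\pm 1\}^d$.
\end{claim}

\begin{proof}
We always have $\|y - c\|_\infty \leq 2$. If $\sign(y_i) = a$ and $\sign(y_j) = b$, then every coordinate of $y - c$ lies in $[-1,1]$. This proves the inequality. If $y \in \{\pm 1\}^d$, then any coordinate other than $i, j$ contributes exactly $1$ to the distance, and a disagreement with $c$ at $i$ or $j$ contributes exactly $2$. This proves the equality.
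\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linf}]
Let $\gamma$ be as in Theorem~\ref{thm:uv}, let $\alpha = \beta = \gamma/5$, and suppose that $\alg$ is such an estimator. Given $D \in (\{\pm 1\}^d)^n$, compute $\tD = \alg(D)$ and output $\sign(\tD)$. This takes polynomial time and is as private as $\alg$.

With probability at least $2/3$, $\tD$ is a coreset of $D$. In that case, for every two-way marginal $q$ with its center $c$, Claim~\ref{claim:linf} and~\eqref{eq:additive} give
\[
4 - 3\, q(\sign(\tD)) \;\geq\; \cost_{(c)}(\tD) \;\geq\; \cost_{(c)}(D) - \gamma \;=\; 4 - 3\, q(D) - \gamma .
\]
Thus $q(\sign(\tD)) - q(D) \leq \gamma/3$ for all $q$. By Observation~\ref{obs:onesided}, $\sign(\tD)$ is $\gamma$-accurate for $D$, which contradicts Theorem~\ref{thm:uv} with $m = d$.
\end{proof}

The square plays no role here. If costs are $z$th powers of distances for a constant $z > 0$, then Claim~\ref{claim:linf} holds with $2^z$ and $2^z - 1$ in place of $4$ and $3$. The proof then goes through whenever $2^z \alpha + \beta \leq (2^z - 1)\gamma/3$. The case $z = 1$ is $k$-median.

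\section{Hardness in the Euclidean metric}

\begin{theorem} \label{thm:l2}
If one-way functions exist, then for all constants $\eps, \tau > 0$ and $k \geq 2$, no polynomial-time $(k, 2, d^{-\tau}, d^{-\tau})$-coreset estimator is $(\eps, 1/n^{\omega(1)})$-DP.
\end{theorem}

We use the piecewise linear function
\[
g(u, v) = (u + v - 1)_+ - (u - 1)_+ - (v - 1)_+ .
\]
Its first term is the usual linear relaxation of a conjunction. The other two terms prevent a large coordinate from inflating the value.

\begin{claim} \label{claim:l2}
For all $u, v \in \R$ we have $g(u, v) \leq 1$, and $g(u, v) \leq 0$ unless both $u$ and $v$ are positive. On $\{\pm 1\}^2$, $g$ is the indicator of $(1, 1)$.
\end{claim}

\begin{proof}
The first bound follows from $u + v - 1 = 1 + (u - 1) + (v - 1)$ and the subadditivity of $(\cdot)_+$. If, say, $v \leq 0$, then $(u + v - 1)_+ \leq (u - 1)_+$, which gives the second. On $\{\pm 1\}^2$ the last two terms of $g$ vanish, and the first is the stated indicator.
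\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l2}]
Suppose that $\alg$ is such an estimator. Given $D \in (\{\pm 1\}^m)^n$ with $m \geq 2$, let $\kappa = 1/m$ and $d = m^{\lceil 3/\tau \rceil}$.\footnote{The freedom in $\tau$ comes only from this padding, which could also be applied to the proof in~\cite{GGKKKM26}.} Form $D'$ by replacing each $x \in D$ with $(\kappa x, 0, \dots, 0) \in \bB_{2,d}$. Compute $\tD' = \alg(D')$, and output the dataset $\tD$ obtained by taking the signs of the first $m$ coordinates of each point. This takes polynomial time and is as private as $\alg$. With probability at least $2/3$, $\tD'$ is a coreset of $D'$; assume that it is. By~\eqref{eq:additive}, it preserves every $2$-means cost up to $\xi = 5d^{-\tau} \leq 5/m^3$.

Fix $q = q_{i,j,a,b}$. For $y \in \bB_{2,d}$, put $u = a y_i/\kappa$, $v = b y_j/\kappa$, and $L(y) = g(u, v)$. Claim~\ref{claim:l2} gives
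\[
L(\tD') \leq q(\tD) \qquad \text{and} \qquad L(D') = q(D).
\]
We now express $L$ in terms of costs. For any center $c$,
\[
\cost_{(\bzero, c)}(y) = \|y\|_2^2 - \big(2\langle c, y\rangle - \|c\|_2^2\big)_+ .
\]
Take $c_1 = 2\kappa a e_i$, $c_2 = 2\kappa b e_j$, and their midpoint $c_3$, all of which lie in $\bB_{2,d}$. For these centers, $2\langle c, y\rangle - \|c\|_2^2$ equals $4\kappa^2(u - 1)$, $4\kappa^2(v - 1)$, and $2\kappa^2(u + v - 1)$, respectively. Therefore
\[
4\kappa^2 L(y) = \cost_{(\bzero, c_1)}(y) + \cost_{(\bzero, c_2)}(y) - 2\, \cost_{(\bzero, c_3)}(y).
\]
Each of these costs is preserved up to $\xi$, so
\[
q(\tD) \;\geq\; L(\tD') \;\geq\; L(D') - \xi/\kappa^2 \;\geq\; q(D) - 5/m .
\]
By Observation~\ref{obs:onesided}, $\tD$ is $(15/m)$-accurate for $D$. Since $15/m \leq \gamma$ for large $m$, this contradicts Theorem~\ref{thm:uv}.
\end{proof}

\section{Conclusion and Open Questions}

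We derived the hardness of private coresets from that of two-way marginals, using one center in the $\ell_\infty$-metric and two in the Euclidean metric. Two centers are necessary for this method in the Euclidean case: on $\{\pm \kappa\}^m$, the squared distance to one center is an affine function, whereas a two-way marginal is not.

We have not addressed the questions of~\cite{GGKKKM26} about constant $\alpha$ in the Euclidean metric and about Euclidean $k$-median. It would also be interesting to know whether Theorem~\ref{thm:linf} can be proved without the PCP theorem, on which both proofs rely through~\cite{UV20}.

\appendix

\section{Hardness of Two-Way Marginals} \label{app:uv}

Theorem~\ref{thm:uv} is a published result, and the main text does not depend on this appendix. We include a proof to make its quantifiers easy to verify. The argument is that of~\cite{DNRRV09,UV20}, up to presentation.

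\subsection{Background}

\paragraph{Signatures~\cite{Rom90}.}
If one-way functions exist, then there is a signature scheme for $\lambda$-bit messages, where $\lambda$ is the security parameter, with the following guarantees. Honest signatures always verify. A polynomial-time adversary with the verification key and a signing oracle produces a valid signature on a message it has not queried with probability only $\lambda^{-\omega(1)}$.

\paragraph{PCPs~\cite{AS98,ALMSS98}.}
We use the PCP theorem as a Levin reduction, as in~\cite{UV20}. For some constant $\rho > 0$, each circuit $C$ can be converted in polynomial time into a 3-CNF formula $\varphi$, with polynomial-time maps in both directions. An input accepted by $C$ is encoded as a satisfying assignment of $\varphi$. An assignment that violates at most a $\rho$ fraction of the clauses is decoded to an input accepted by $C$.

\subsection{Proof of Theorem~\ref{thm:uv}}

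Let $\gamma = \rho/6$, and suppose that $\alg$ is an algorithm of the kind the theorem excludes.

\paragraph{The dataset.}
Generate a key pair. Let $C$ accept a pair $(t, \sigma)$ if the $\lambda$-bit integer $t$ lies in $[n]$ and $\sigma$ is a valid signature of $t$, and let $\varphi$ be the resulting formula. Row $t$ of $D$ consists of the encoding of a signed pair $(t, \sigma_t)$, followed by three bits $s_1, s_2, s_3$ for each clause $\ell_1 \vee \ell_2 \vee \ell_3$ of $\varphi$. Exactly one of these three bits is true, and it marks a true literal of the clause.

For $n < 2^{\lambda}$, the row length is bounded by a polynomial $m = m(\lambda) \geq \lambda$ that does not depend on $n$. Pad the rows to length $m$ and take $n = m^r$, which is less than $2^{\lambda}$ for large $\lambda$.

\paragraph{Accuracy yields a signature.}
Write $[\,\cdot\,]$ for the indicator of a condition. For each clause, every point of $\{\pm 1\}^m$ satisfies
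\[
[\ell_1 \vee \ell_2 \vee \ell_3] \;\geq\; \sum_{h} [s_h \wedge \ell_h] - \sum_{h < h'} [s_h \wedge s_{h'}] .
\]
Indeed, the first sum vanishes if the clause is false, and the right side is at most $w - \binom{w}{2} \leq 1$ if $w$ of the bits $s_h$ are true. The right side involves six two-way marginals and equals $1$ on every row of $D$. So in a $\gamma$-accurate output, each clause is violated by at most a $6\gamma = \rho$ fraction of the rows. By averaging, some output row violates at most a $\rho$ fraction of the clauses, and this row decodes to a pair accepted by $C$.

\paragraph{Privacy yields a forgery.}
Choose $T \in [n]$ uniformly and independently. By the previous step, decoding all rows of $\alg(D)$ yields a valid signature of $T$ with probability at least $\frac{2}{3n}$. Now replace row $T$ of $D$ by the all-ones vector. Applying $(\eps, \delta)$-DP for each fixed choice of the keys, the signatures, and $T$, and then averaging, the same event has probability at least
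\[
e^{-\eps}\Big(\frac{2}{3n} - \delta\Big) \;\geq\; \frac{1}{\mathrm{poly}(\lambda)}
\]
for large $\lambda$, since $\delta = 1/n^{\omega(1)}$. The modified dataset can be built in polynomial time from the verification key and signatures of messages other than $T$. This contradicts the security of the signature scheme. \qed

\end{document}
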